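\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gb}{\bar\Gamma}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{The cuspidal group of the Heisenberg curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murty and Ramakrishnan asked whether the cusps of the $N$-th Heisenberg curve generate a finite subgroup of its Jacobian. Banerjee and Merel showed that they do for $N=3$ and do not for $N=5$. We compute the rank of this subgroup for every $N$, and its full structure for $N$ prime to $210$. More generally, we determine the representation of the Galois group on the modular units of every covering of $X(2)$ which is unramified outside the cusps and nilpotent of class two. In this whole tower, the units have rank exactly $172$ modulo those of the Fermat curves. The proof uses the $p$-adic logarithms of units at a prime of wild ramification.
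\end{abstract}

\subjclass[2020]{Primary: 11G16, Secondary: 11G30, 14G22, 14H30}
\keywords{Heisenberg curves, Fermat curves, modular units, cuspidal group}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite quotient of $\Gb(2)=\Gamma(2)/\{\pm1\}$. It is the Galois group of a covering $X_G\to X(2)$ of compact modular curves. Write $\partial_G$ for the set of cusps of $X_G$, and $U_G$ for the group of modular units (functions without zeros or poles outside $\partial_G$) modulo constants. The {\it cuspidal group} $\cC_G$ is the subgroup of the Jacobian defined by the exact sequence
\begin{equation}\label{basic}
0\to U_G\to \Z[\partial_G]^0\to \cC_G\to 0.
\end{equation}
The {\it Manin--Drinfeld principle} for $X_G$ is the assertion that $\cC_G$ is finite. It is true for congruence subgroups \cite{Manin,Drinfeld}. It is also true for $G$ abelian, by the work of Rohrlich \cite{Rohrlich} on the Fermat curve $X_N$, which corresponds to $G=(\Z/N\Z)^2$.

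We treat the next case, that of nilpotent groups of class two. The group $\Gb(2)$ is free on $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Put $C=ABA^{-1}B^{-1}$. For $L$ dividing $M$ and $N$, making $C$ central and imposing $A^M=B^N=C^L=1$ gives a quotient $H_{M,N,L}$ of order $MNL$, and a curve $X_{M,N,L}$. The {\it Heisenberg curve} is $X'_N=X_{N,N,N}$.

Murty and Ramakrishnan \cite{MR} raised the question of the Manin--Drinfeld principle for $X'_N$. Banerjee and Merel \cite{BM} gave equations for $X'_N$ when $N$ is odd, and proved the principle for $N=3$. They disproved it for $N=5$ by reducing modulo $2$ and $11$. For even $N$ they also study $X_{N,N,N/2}$, which is unramified over $X_N$. We obtain the rank of the cuspidal group for all these curves. Put $\delta_d=1$ if $d$ divides $N$ and $\delta_d=0$ otherwise, and let
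\[
\epsilon(N)=18\delta_3+40\delta_5+42\delta_7 .
\]

\begin{theorem}\label{thmrank}
The cuspidal group of $X'_N$ has rank
\[
\begin{cases}
3N^2-3N-\epsilon(N)&\text{if $N$ is odd,}\\[2pt]
\frac52N^2-3N-\epsilon(N)-4-24\delta_4-44\delta_8&\text{if $N$ is even.}
\end{cases}
\]
For even $N$, the cuspidal group of $X_{N,N,N/2}$ has rank
\[
\tfrac32N^2-3N-\epsilon(N)-12\delta_4-60\delta_8 .
\]
\end{theorem}

For instance, the ranks for $X'_5,\dots,X'_9$ are $20$, $50$, $84$, $64$ and $198$.

For odd $N>1$, Rohrlich's theorem says that the cuspidal group of $X_N$ is isomorphic to $(\Z/N\Z)^{3N-7}$. Here is its counterpart for the Heisenberg curve. We write $t$ for the modular function $\lambda$ on $X(2)$.

\begin{theorem}\label{thmstructure}
Let $N>1$ be prime to $210$. The modular units of $X'_N$ are generated by those of $X_N$ and by one function $T$, which satisfies $T^N=\prod_{j=1}^{N-1}(y-\zeta^{-j})^j$, where $y^N=t$ and $\zeta$ is a primitive $N$-th root of unity. The cuspidal group of $X'_N$ is isomorphic to
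\[
\Z^{3N(N-1)}\times(\Z/N\Z)^{3N-8}.
\]
\end{theorem}

Both theorems come from a result on all groups of class two. Let $\gamma_0=A$, $\gamma_1=B^{-1}$ and $\gamma_\infty=BA^{-1}$ be the local monodromies at $t=0,1,\infty$. Let $V$ be an irreducible complex representation, of dimension $n$, of a group $G$ of class two. Then $\gamma_i^n$ acts on $V$ by a scalar $\alpha_i$. We call $(\alpha_0,\alpha_1,\alpha_\infty)$ the {\it type} of $V$. Let $u(V)$ be the multiplicity of $V$ in $U_G\otimes\C$.

\begin{theorem}\label{thmunits}
Let $G$ be a finite quotient of $\Gb(2)$ which is nilpotent of class two. Let $V$ be an irreducible representation of $G$ of dimension $n>1$. Then $u(V)=0$, with the following exceptions, in which $\zeta_4=\pm\sqrt{-1}$.
\[
\begin{array}{c|c|c|c}
n&\text{type, up to order}&u(V)&\text{number of such representations of }\Gb(2)\\ \hline
2&(1,1,-1)&2&3\\
2&(1,\zeta_4,\zeta_4)&1&6\\
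3&(1,1,1)&3&2\\
4&(1,1,-1)&2&6\\
5&(1,1,1)&2&4\\
7&(1,1,1)&1&6
\end{array}
\]
In particular $\rank U_G-\rank U_{G^{\rm ab}}\le172$, with equality when $X_G$ dominates $X'_{840}$.
\end{theorem}

The exceptions of even dimension come from the classical modular curve $X(16)$. Those of dimension $5$ and $7$ are forced by an automorphism of order $3$. As applications, we list the curves $X_{M,N,L}$ with finite cuspidal group (Corollary \ref{corMNL}). We also decide the Manin--Drinfeld principle for all nilpotent groups of order prime to $6$, whatever their class (Corollary \ref{cornil}). The torsion subgroup of the cuspidal group of $X'_N$ is not determined here when $N$ has a prime factor $\le7$.

Let us describe the proof of Theorem \ref{thmunits}. Let $\sigma\in G$ be central of prime order $p$, and let $f$ be a modular unit. The $p$-adic logarithm of $\sigma f/f$ converges away from the residue discs of $0$, $1$ and $\infty$. Multiplying it by holomorphic differentials and taking residues, we get three linear forms with sum zero. We compute their leading terms and find that, outside a few cases, they cannot cancel.

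The use of $p$-adic analysis to study torsion on curves goes back to Coleman \cite{Coleman1}, who treated abelian coverings of $X(2)$ in \cite{Coleman2}. Our residue identity is in the spirit of his reciprocity law \cite{Coleman3}, although we need no integration theory. The function $T$ appears in \cite{HM} and, in an equivalent form, in \cite{BM}. The cyclic coverings of \S\ref{cyclic} generalize the curve $C_5$ of \cite{BM}. For the automorphisms, the homology and the differentials of $X'_N$, see \cite{AK}, \cite{KN} and \cite{Noulas} respectively.

\section{Heisenberg groups and their representations}

Until \S\ref{aboutMD}, the group $G$ is nilpotent of class at most two. We write $X=X_G$.

\subsection{The type of a representation}\label{type}
Let $V$ be an irreducible representation of $G$. The central element $C$ acts by a root of unity $q$. Let $n$ be the order of $q$. Each $\gamma_i^n$ commutes with $G$ on $V$, so it is a scalar $\alpha_i$.

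The algebra generated by two elements which commute up to $q$, and whose $n$-th powers are given non-zero scalars, is the algebra of $n\times n$ matrices. Hence $\dim V=n$, and $V$ is determined by $(q,\alpha_0,\alpha_1)$. Every triple of roots of unity occurs for some $G$. From $\gamma_0\gamma_1\gamma_\infty=1$ we get
\begin{equation}\label{product}
\alpha_0\alpha_1\alpha_\infty=q^{n(n-1)/2}=(-1)^{n-1}.
\end{equation}
The representation $V$ factors through $H_{M,N,L}$ if and only if
\begin{equation}\label{factor}
n\mid L,\qquad \alpha_0^{M/n}=\alpha_1^{N/n}=1 .
\end{equation}
For $j\ne i$, conjugation by $\gamma_j$ multiplies $\gamma_i$ by $q^{\pm1}$. So the eigenvalues of $\gamma_i$ are the $n$-th roots of $\alpha_i$, each with multiplicity one.

\subsection{Cusps and units}
The cusps above $t=i$ form the $G$-set $G/\langle\gamma_i\rangle$. By Frobenius reciprocity, $V$ occurs once in $\C[G/\langle\gamma_i\rangle]$ if $\alpha_i=1$, and does not occur otherwise. Its multiplicity in $\C[\partial_G]$ is therefore
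\[
k(V)=\#\{i:\alpha_i=1\},
\]
and $u(V)\le k(V)$. By \eqref{product}, $n$ is even if $k(V)=2$, and odd if $k(V)=3$.

Taking norms shows that the invariants of a subgroup of $G$ in $U_G\otimes\C$ are spanned by the units of the quotient curve. Thus $u(V)$ does not depend on the quotient $G$ through which $V$ factors. Since $U_G$ is a lattice, $V$ and its dual have the same multiplicity.

\begin{prop}\label{rankformula}
The rank of $\cC_G$ is
\[
|\partial_G|-|\partial_{G^{\rm ab}}|-\sum_{\dim V>1}u(V)\dim V .
\]
\end{prop}
\begin{proof}
The curve $X_{G^{\rm ab}}$ is dominated by a Fermat curve, so its cuspidal group is finite. Hence no character of degree one occurs in $\cC_G\otimes\C$. By \eqref{basic}, any other $V$ occurs $k(V)-u(V)$ times. Finally, $\sum_{\dim V>1}k(V)\dim V=|\partial_G|-|\partial_{G^{\rm ab}}|$.
\end{proof}

Let $\psi:V\to U_G\otimes\C$ be equivariant. Its {\it support} $S(\psi)$ is the set of $i\in\{0,1,\infty\}$ such that the component of $\mathrm{div}\circ\psi$ above $i$ is non-zero. It is contained in $\{i:\alpha_i=1\}$, and it is empty only if $\psi=0$.

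\section{The Riemann surfaces attached to a representation}

From now on $V$ is irreducible of dimension $n>1$, and $k(V)\ge1$.

\subsection{A cyclic covering}\label{cyclic}
Suppose that $\alpha_1=1$. Let $\Delta$ be the subgroup of elements of $G$ which commute with $\gamma_1$ on $V$. It is normal, it contains $\gamma_1$, and $G/\Delta$ is cyclic of order $n$. So $\Delta\backslash X$ is the projective line with a coordinate $y$ such that $y^n=t$. Let $P$ be a cusp above $t=1$ with local monodromy $\gamma_1$. We normalize $y$ by $y(P)=1$.

Let $v\neq0$ be fixed by $\gamma_1$. The group $\Delta$ acts on the line $\C v$ by a character $\chi$, and $V=\Ind_\Delta^G\chi$. The curve $Z=\ker\chi\backslash X$ is a cyclic covering of the $y$-line. Its function field is generated over $\C(y)$ by a $\chi$-eigenfunction $T$.

A power of $T$ lies in $\C(y)$, so $T$ has a rational order at each point of the $y$-line. Modulo $\Z$, this order is given by the value of $\chi$ on the local monodromy. These values are $\alpha_0$ at $y=0$ and $\alpha_\infty$ at $y=\infty$. At the image of $\gamma_0^jP$ the value is $\chi(\gamma_0^j\gamma_1\gamma_0^{-j})=q^{\pm j}$. After multiplying $T$ by an element of $\C(y)$, we thus have
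\begin{equation}\label{T}
T=y^b\prod_{j=1}^{n-1}(y-\zeta^{-j})^{j/n}.
\end{equation}
Here $\zeta$ is a primitive $n$-th root of unity, $b\in\Q\cap[0,1)$, and $\exp(2\pi\sqrt{-1}\,b)=\alpha_0^{\pm1}$, with a sign independent of $V$.

We call $(y,T)$ a {\it chart centred at $1$}. We may first permute $0,1,\infty$ by a homography in $t$. This gives charts centred at every $i$ with $\alpha_i=1$, in which either of the two other points may be placed at $y=0$. The numbers $b$ and $\zeta$ depend on the chart. If $k(V)\ge2$, then $b\in\{0,1/2\}$ in every chart.

\subsection{Differential forms}\label{forms}
Let $\Omega_V=(V\otimes H^0(X,\Omega^1))^G$. In a chart, its elements are the sums
\begin{equation}\label{omega}
\omega=\sum_{g\in G/\Delta}gv\otimes g\omega_0,\qquad \omega_0=Q(y)\,\frac{dy}{T},
\end{equation}
with $Q\in\C(y)$ such that $\omega_0$ is holomorphic. At finite points the orders of $T$ lie in $[0,1)$, and at infinity $T$ has a pole of order $b+(n-1)/2$. So the condition is that $Q$ be a polynomial of degree $<b+(n-3)/2$. The chart therefore identifies $\Omega_V$ with the polynomials of degree $<h$, where
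\begin{equation}\label{h}
h=\dim\Omega_V=\left\lceil b+\frac{n-3}{2}\right\rceil .
\end{equation}

An element of $\Omega_V$ is a $V$-valued form, and it vanishes to the same order at all cusps above a given $i$. This order defines a filtration of $\Omega_V$ which does not depend on any chart. Put $\Pi_d=\prod_{j=1}^d(y-\zeta^j)$.

\begin{prop}\label{flags}
The three filtrations are complete flags. In a chart with $y^n=t$, their terms of codimension $d$ are
\[
\cF_0^d=\{Q: y^d\mid Q\},\quad \cF_1^d=\{Q:\Pi_d\mid Q\},\quad \cF_\infty^d=\{Q:\deg Q<h-d\}.
\]
\end{prop}
\begin{proof}
The vectors $gv$ in \eqref{omega} form a basis of $V$. So the order of $\omega$ above $i$ is the least order of $\omega_0$ at a cusp above $i$. This settles the cases $i=0,\infty$. Let $e$ be the order of $\gamma_1$ in $G$. At a cusp above $y=\zeta^j$, where $1\le j\le n$, we have
\[
(1+\ord\omega_0)/e=j/n+\ord_{\zeta^j}Q .
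\]
For $d\le h$, the minimum of these numbers exceeds $d/n$ exactly when $\Pi_d$ divides $Q$.
\end{proof}

Let $d_0,d_1,d_\infty$ be non-negative integers. If their sum is $h-1$, then $\cF_0^{d_0}\cap\cF_1^{d_1}\cap\cF_\infty^{d_\infty}$ is the line spanned by $y^{d_0}\Pi_{d_1}$. We call it a {\it marked line}. (These lines form a billiard array in the sense of Terwilliger \cite{Terwilliger}.) If their sum is $h-2$, then adding $1$ to $d_0$, $d_1$ or $d_\infty$ gives three distinct marked lines. They are spanned by the entries of
\begin{equation}\label{triangle}
(e_0,e_1,e_\infty)=y^{d_0}\Pi_{d_1}\cdot\bigl(y,\ \zeta^{d_1+1}-y,\ -\zeta^{d_1+1}\bigr).
\end{equation}
We call this triple a {\it triangle}. The three lines and the relation $e_0+e_1+e_\infty=0$ determine it up to a common scalar. Hence, up to a common scalar and the relevant permutation of the indices, formula \eqref{triangle} holds in every chart.

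\subsection{The curve $X(16)$}

\begin{prop}\label{even}
We have $X_{8,8,4}=X(16)$. Consequently $u(V)=k(V)$ for the representations of dimension $2$ and $4$ listed in Theorem \ref{thmunits}.
\end{prop}
\begin{proof}
The matrix $C=\left(\begin{smallmatrix}21&-8\\8&-3\end{smallmatrix}\right)$ is congruent to the scalar $5$ modulo $8$. So, modulo $16$, it commutes with $A$ and $B$, and $A^8\equiv B^8\equiv C^4\equiv1$. This gives a surjection from $H_{8,8,4}$ onto $\Gamma(2)/\pm\Gamma(16)$. Both groups have order $256$. By \eqref{factor}, the representations in question factor through $H_{8,8,4}$, and the theorem of Manin and Drinfeld applies.
\end{proof}

\subsection{The curves $X'_3$, $X'_5$ and $X'_7$}

\begin{prop}\label{odd}
Let $V$ be of type $(1,1,1)$. Then $u(V)=3$ if $n=3$, $u(V)\ge2$ if $n=5$, and $u(V)\ge1$ if $n=7$.
\end{prop}
\begin{proof}
Take $G=H_{n,n,n}$. We use the following remark. Let $W$ be an irreducible representation of a finite group of automorphisms of $X$ preserving the cusps. If $W$ does not occur in $H^1(X,\C)$, then it does not occur in $\cC_G\otimes\C$. Indeed, the rational central idempotent attached to $W$ kills $H_1(X,\Q)$, so a multiple of it kills the Jacobian.

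For $n=3$, formula \eqref{h} gives $h=0$ for $V$ and its dual. The remark applies to $V$.

Let $n=5$ or $7$. The group $G$ is the largest quotient of $\Gb(2)$ of class two and exponent $n$, so the kernel of $\Gb(2)\to G$ is normal in $\PSL_2(\Z)$. Let $\tilde G$ be the quotient by this kernel of the subgroup of index $2$ of $\PSL_2(\Z)$. It contains $G$ as a normal subgroup of index $3$. The curve $\tilde G\backslash X$ has genus $0$, and there are three branch points. The inertia groups are $\langle\gamma_0\rangle$ and two groups of order $3$. The last two are Sylow subgroups, so both are conjugate to one group $\Sigma$.

The group $\Sigma$ permutes the classes of the $\gamma_i$ cyclically. It therefore acts on $G^{\rm ab}$ with determinant $1$, and fixes $C$. So it fixes the isomorphism class of $V$, and $V$ has three extensions $W_1,W_2,W_3$ to $\tilde G$. They differ by the characters of $\tilde G/G\simeq\Sigma$, whence $\sum_j\dim W_j^\Sigma=n$. Each occurs once in $\C[\partial_G]=\C[\tilde G/\langle\gamma_0\rangle]$.

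By the Euler characteristic formula, the multiplicity of $W_j$ in $H^1(X,\C)$ is
\[
n-\dim W_j^{\gamma_0}-2\dim W_j^\Sigma=n-1-2\dim W_j^\Sigma .
\]
These three numbers are even and non-negative, and their sum is $n-3$. So two of them vanish if $n=5$, and at least one vanishes if $n=7$. By the remark and \eqref{basic}, the corresponding $W_j$ occur in $U_G\otimes\C$.
\end{proof}

\section{The Heisenberg covering over $\C_p$}

In this section $G$ acts faithfully on $V$. We fix a prime $p$ such that one of the following holds:
\begin{itemize}
\item $p$ divides $n$;
\item $k(V)=1$, and $p$ is odd and divides the denominator of $b$.
\end{itemize}
Then $G$ has a central element $\sigma$ of order $p$, namely a power of $C$ or of one of the $\gamma_i^n$. It acts on $V$ by a scalar $\chi(\sigma)\ne1$. Write $n=p^am$ with $m$ prime to $p$.

We identify $\C$ with $\C_p$ by an isomorphism of fields. The ring of integers of $\C_p$ is $\cO$. The symbol $\equiv$ denotes congruence modulo its maximal ideal, coefficientwise for series. For the basic facts on affinoids, see \cite{FvdP}.

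\subsection{Inertia}

\begin{lemma}\label{inertia}
Give $\C_p(w)$ the Gauss norm. Let $E$ be a finite Galois extension, with an extension of this norm, and let $I$ be the inertia group.
\begin{enumerate}
\item The group $I$ is a $p$-group, and $|gf/f-1|<1$ for $g\in I$ and $f\in E^\times$.
\item If $|f^{-1}df/dw|>1$ for some $f\in E^\times$, then $I\ne1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The value group $|\C_p^\times|$ is divisible, so it is also the value group of $E$. Hence the tame quotient of $I$ is trivial, and we may scale $f$ by a constant so that $|f|=1$. This gives (1).

If $I=1$, the extension of completions is unramified. Its ring of integers is then generated by a root of a monic integral polynomial with separable reduction. Differentiating this equation shows that $d/dw$, which preserves the integers of the base, preserves those of the extension. This gives (2).
\end{proof}

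We also use the maximum principle in the following form. Let $D$ be an affinoid of the projective line, and let $f$ be a rational function on a finite covering, without poles above $D$. If $|f|<1$ for all extensions of the boundary norms of $D$, then the supremum of $|f|$ above $D$ is $<1$. To see this, apply the maximum principle on $D$ to the coefficients of the characteristic polynomial of $f$.

Let $R$ be the affinoid $|t|=|t-1|=1$. For $i\in\{0,1,\infty\}$, let $R_i$ be the union of $R$ and the residue disc of $i$. The only boundary norm of these affinoids is the Gauss norm.

\begin{prop}\label{small}
Let $f$ be a modular unit on $X$. Then $\sup|\sigma f/f-1|<1$ above $R$. The same holds above $R_i$ if $f$ has no zero or pole above $i$.
\end{prop}
\begin{proof}
Let $I\subset G$ be the inertia group of an extension of the Gauss norm. It lies in the $p$-Sylow subgroup $G_p$, which is a direct factor of $G$. A quotient of $G_p$ of order $p$ corresponds to a $p$-th root of $t^c(1-t)^d$, with $c,d$ not both divisible by $p$. The logarithmic derivative of this root has norm $|p|^{-1}>1$. By Lemma \ref{inertia}(2), $I$ surjects onto the quotient. Thus $I$ lies in no maximal subgroup of $G_p$, so $I=G_p$ and $\sigma\in I$. Now apply Lemma \ref{inertia}(1) and the maximum principle.
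\end{proof}

\subsection{Three residues}
By Proposition \ref{small}, the series
\[
\ell(f)=\log(\sigma f/f)
\]
defines an analytic function on the part of $X$ above $R$. We extend $\ell$ linearly to $U_G\otimes\C_p$. It is $G$-equivariant because $\sigma$ is central.

Let $\psi:V\to U_G\otimes\C_p$ be equivariant. For $\omega=\sum v_j\otimes\omega_j\in\Omega_V$, the form
\[
\langle\psi,\omega\rangle=\sum_j\ell(\psi(v_j))\,\omega_j
\]
is $G$-invariant. It therefore descends to an analytic differential on $R$.

The usual residues at $0,1,\infty$ extend by continuity from $\C_p[t,\frac1t,\frac1{t-1}]\,dt$ to the analytic differentials on $R$, as the Mittag-Leffler expansion shows. We define three linear forms on $\Omega_V$ by
\[
\Lambda_i(\omega)=\Res_i\langle\psi,\omega\rangle .
\]
They do not depend on a chart, and
\begin{equation}\label{sum}
\Lambda_0+\Lambda_1+\Lambda_\infty=0 .
\end{equation}
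If $i\notin S(\psi)$, then $\Lambda_i=0$. Indeed, the image of $\psi$ then lies in the span of the units without zeros or poles above $i$. So $\langle\psi,\omega\rangle$ extends holomorphically to $R_i$.

\subsection{The logarithmic derivative of $T$}
Fix a chart. Let $\xi$ be a primitive $p$-th root of unity, with $\xi=\zeta^{n/p}$ if $p$ divides $n$. Put $\varpi=\xi-1$ and $z=y-1$. The series
\[
\tau=\frac1T\frac{dT}{dy}=\sum_{j\ge0}\tau_jz^j
\]
converges for $|z|<|\varpi|$. For a Laurent series in $z$, we write $|\sum x_jz^j|_r=\max|x_j|r^j$. A term is {\it dominant} at $r$ if it attains this maximum.

\begin{prop}\label{kappa}
There is $\kappa\in\{1,p\}$ such that every $r<|\varpi|$ close enough to $|\varpi|$ satisfies
\begin{equation}\label{adm}
r|\tau|_r>1,\quad\text{and $\tau_{\kappa-1}z^{\kappa-1}$ is the only dominant term of $\tau$ at $r$.}
\end{equation}
We have $\kappa=1$ in each of the following cases:
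\begin{enumerate}
\item $a=0$;
\item $|p\varpi b|>1$;
\item $|p\varpi b|<1$ and $p\nmid a$.
\end{enumerate}
\end{prop}

Since $b$ is rational, $|p\varpi b|=1$ happens only when $p=2$ and $b$ has valuation $-2$. So if $p$ is odd, or if $b\in\{0,1/2\}$, then $p\nmid a$ implies $\kappa=1$.

\begin{proof}
Put $\phi(Y)=Y/(Y-1)$. For $d$ dividing $n$, let
\[
S_d(Y)=\sum_{j=1}^{d-1}\frac jd\,\phi(\zeta^{nj/d}Y).
\]
By \eqref{T}, we have $y\tau=b+S_n(y)$. Note that $S_m(y)\in\cO[[z]]$.

If $a=0$, then $p$ is odd and $|b|\ge|p|^{-1}$. The constant term of $\tau$ is the only dominant one, and $|\varpi b|>1$. This settles the case $a=0$.

Suppose $a\ge1$. Write the summation index of $S_n$ as $j+ln/p$, with $0\le j<n/p$ and $0\le l<p$. The identity $\sum_l\phi(\xi^lY)=p\,\phi(Y^p)$ gives
\[
S_n(y)=S_{n/p}(y^p)+\sum_{0\le j<n/p}S_p(\zeta^jy).
\]
By iteration,
\begin{equation}\label{iterate}
S_n(y)=S_m(y^{p^a})+\sum_{c=0}^{a-1}\ \sum_{0\le j<n/p^{c+1}}S_p(\zeta^{p^cj}y^{p^c}).
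\end{equation}
We substitute $y=1+\varpi w$, multiply by $p\varpi$, and examine each term in $\cO[[w]]$.

The first term is $\equiv0$. So are the terms with $j\ne0$, because a root of unity $\eta$ with $\eta^p\ne1$ satisfies $|\eta-1|>|\varpi|$. Since $(\xi^ly-1)/\varpi\equiv l+w$, the term with $c=j=0$ is
\[
p\varpi S_p(y)\equiv\sum_{l=1}^{p-1}\frac{l}{l+w}\equiv\frac{-1}{1-w^{p-1}} .
\]
For $c\ge1$ we have $(y^{p^c}-1)/\varpi\equiv0$, so the term with $j=0$ is $\equiv-1$. Altogether,
\begin{equation}\label{reduction}
p\varpi S_n(y)\equiv-a-w^{p-1}-w^{2(p-1)}-\cdots .
\end{equation}

If $|p\varpi b|>1$, the constant term of $\tau$ is the only dominant one. Otherwise $p\varpi\tau$ lies in $\cO[[w]]$, and its reduction has order $0$ or $p-1$ in $w$. This order is $0$ unless $p\varpi b\equiv a$. The term of that order is the only dominant one for $r$ close to $|\varpi|$. In all cases, the limit of $r|\tau|_r$ as $r$ tends to $|\varpi|$ is at least $|p|^{-1}>1$.
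\end{proof}

\subsection{The residue at the centre of a chart}

\begin{prop}\label{local}
Suppose that $1\in S(\psi)$, and take a chart centred at $1$. Let $r\in|\C_p^\times|$, with $r<|\varpi|$, satisfy \eqref{adm}. There is a non-zero series $F^-=\sum_{j\ge1}c_jz^{-j}$, convergent for $|z|\ge r$, with the following properties.
\begin{enumerate}
\item For $Q=\sum Q_jz^j$ in $\Omega_V$, we have $\Lambda_1(Q)=\sum_jc_{j+1}Q_j$.
\item The series $dF^-/dz+\tau F^-$ has no term of degree $\le-2$.
\item The maxima of $|c_j|r^{-j}$ and of $|c_j|$ are attained only at indices $j\le\kappa$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D$ be the affinoid $|y|=1$, $|y-1|\ge r$. It contains the inverse image of $R$. Its boundary norms are the Gauss norm and $|\cdot|_r$.

The element $\psi(v)$ is a $\chi$-eigenvector, so it is a linear combination of units on $Z$. Its order at a point of $Z$ above $y=\zeta^j\ne1$ is zero, because $\chi$ is non-trivial on the stabilizer of that point. Hence $\psi(v)$ is a linear combination of units $f$ on $Z$ whose divisors lie above $y=0,1,\infty$.

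For such an $f$, we have $|\sigma f/f-1|<1$ above both boundary norms of $D$. For the Gauss norm this is Proposition \ref{small}. For $|\cdot|_r$, apply Lemma \ref{inertia} to the function field of $Z$, with $w=z/z_0$ and $|z_0|=r$. Since $r|\tau|_r>1$, the inertia group is a non-trivial $p$-subgroup of the cyclic group $\Delta/\ker\chi$. So it contains the image of $\sigma$, as required.

By the maximum principle, $\ell(\psi(v))$ extends to an analytic $\chi$-eigenfunction on the part of $Z$ above $D$. The orders of $T$ on $D$ lie in $[0,1)$, so
\[
\ell(\psi(v))=T\,F(y),
\]
with $F$ analytic on $D$. Write $F=F^++F^-$, where $F^+$ is analytic on $|y|=1$ and $F^-=\sum_{j\ge1}c_jz^{-j}$ converges for $|z|\ge r$.

By \eqref{omega}, $\langle\psi,\omega\rangle$ is the trace of $FQ\,dy$ from the $y$-line to the $t$-line. For a rational differential with poles only at $y=0,1,\infty$, the residue of the trace at $t=1$ is the residue at $y=1$. Passing to the limit gives (1).

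Next, $d(TF)=(\chi(\sigma)-1)\dlog\psi(v)$. Therefore
\[
\Bigl(\frac{dF}{dz}+\tau F\Bigr)dz=(\chi(\sigma)-1)\,T^{-1}\dlog\psi(v).
\]
The right side is a rational differential in $y$. In the disc $|z|<|\varpi|$, its only possible pole is a simple one at $z=0$. This pole does occur. Indeed, since $1\in S(\psi)$, the linear form $\ord_P\circ\,\psi$ on $V$ is non-zero. It is $\gamma_1$-invariant, so it does not vanish on $V^{\gamma_1}=\C_pv$. As $F^+$ and $\tau$ are power series in $z$, we obtain (2), and also $F^-\ne0$.

Let $j_0$ be the largest index at which $|c_j|r^{-j}$ is maximal. By \eqref{adm}, the term of degree $\kappa-1-j_0$ in $\tau F^-$ has norm $|\tau|_r|F^-|_r$. This exceeds $|F^-|_r/r$, which bounds $|dF^-/dz|_r$. So $dF^-/dz+\tau F^-$ has a non-zero term of degree $\kappa-1-j_0$, and (2) gives $j_0\le\kappa$. Finally, for $j>j_0$ we have $|c_j|\le|c_{j_0}|r^{j-j_0}<|c_{j_0}|$. This proves (3).
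\end{proof}

\subsection{Comparison of the three residues}
Each chart gives a norm on $\Omega_V$, namely the Gauss norm of the polynomial $Q$.

\begin{lemma}\label{norms}
The norms given by the various charts are proportional.
\end{lemma}
\begin{proof}
By \eqref{triangle}, the three vectors of a triangle have equal norms in any chart. The triangles connect all the marked lines. So the ratio of two of our norms is constant on the union of these lines, and we may scale it to be $1$ there. Each of the two unit balls is spanned over $\cO$ by its intersections with the marked lines, since in any chart the monomials lie on marked lines. Hence the unit balls coincide.
\end{proof}

We fix one of these norms, and write $\|\cdot\|$ for it and for the dual norm.

\begin{prop}\label{bound}
Let $\psi\ne0$, and let $s$ be the cardinality of $S(\psi)$. Let $\kappa$ be the largest of the integers of Proposition \ref{kappa} for the charts centred at points of $S(\psi)$. Then
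\[
h<\bigl((s-1)m+1\bigr)\kappa .
\]
\end{prop}
\begin{proof}
Suppose the contrary. Then $h\ge\kappa$. By Proposition \ref{local}, for each $i\in S(\psi)$ the form $\Lambda_i$ is non-zero, and its norm in a chart centred at $i$ is $\max|c_j|$. If $s=1$, this already contradicts \eqref{sum}. So let $s\ge2$.

We claim that, for $i\in S(\psi)$,
\begin{equation}\label{drop}
|\Lambda_i(\omega)|<\|\Lambda_i\|\,\|\omega\|\qquad\text{for all non-zero }\omega\in\cF_i^{m\kappa}.
\end{equation}
Indeed, in a chart centred at $i$, the polynomial $Q$ of $\omega$ is divisible by $\Pi_{m\kappa}$. Since $\zeta^m\equiv1$, the reduction of $\Pi_{m\kappa}$ is divisible by $z^\kappa$. So $Q_0,\dots,Q_{\kappa-1}$ are smaller in absolute value than the Gauss norm of $Q$. Parts (1) and (3) of Proposition \ref{local} now give \eqref{drop}.

After permuting the three points, we may assume that $\|\Lambda_1\|$ is the largest of the three norms and that $0\in S(\psi)$. Take the chart with $y^n=t$. Let $j\le\kappa$ be the largest index at which $|c_j|$ is maximal, and put
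\[
Q=y^{m\kappa}(y-1)^{j-1}.
\]
Its degree is $<(m+1)\kappa\le h$, so $Q\in\Omega_V$. By the choice of $j$, we have $|\Lambda_1(Q)|=\|\Lambda_1\|\,\|Q\|$.

On the other hand, $Q\in\cF_0^{m\kappa}$. If $s=2$, then $\Lambda_\infty=0$. If $s=3$, then $\deg Q<h-m\kappa$, so $Q\in\cF_\infty^{m\kappa}$. By \eqref{drop}, both $|\Lambda_0(Q)|$ and $|\Lambda_\infty(Q)|$ are smaller than $|\Lambda_1(Q)|$. This contradicts \eqref{sum}.
\end{proof}

\subsection{About the dimensions $15$ and $6$}
Two cases escape this inequality and need a closer look.

\begin{prop}\label{fifteen}
If $n=15$ and $k(V)=3$, then $u(V)=0$.
\end{prop}
\begin{proof}
Take $p=5$. Then $m=3$, $h=6$, and $\kappa=1$ in every chart. Let $\psi\ne0$. By Proposition \ref{bound}, its support has three elements. By Proposition \ref{local}, in a chart centred at $i$ we have
\begin{equation}\label{eval}
|\Lambda_i(Q)-c_1Q(1)|<\|\Lambda_i\|\,\|Q\|\qquad(Q\neq0),
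\end{equation}
where $c_1$ depends on the chart.

We may assume that $\|\Lambda_1\|$ is the largest norm. We use the chart with $y^n=t$ and its norm, and we scale $\psi$ so that $\|\Lambda_1\|=1$. Consider the triangle with $(d_0,d_1,d_\infty)=(3,0,1)$. Its first two vectors are $e_0=y^4$ and $e_1=y^3(\zeta-y)$.

The reduction of $\zeta$ has order $3$. So by \eqref{eval}, $\Lambda_1(e_0)$ and $\Lambda_1(e_1)$ lie in $\cO^\times$, and $\Lambda_1(e_1)/\Lambda_1(e_0)\equiv\zeta-1$. Both vectors lie in $\cF_0^3$, so $\Lambda_0(e_0)\equiv\Lambda_0(e_1)\equiv0$, as in \eqref{drop}. By \eqref{sum}, $\Lambda_\infty(e_0)$ and $\Lambda_\infty(e_1)$ lie in $\cO^\times$, and
\[
\Lambda_\infty(e_1)/\Lambda_\infty(e_0)\equiv\zeta-1 .
\]

Now read the triangle in a chart centred at $\infty$, with root of unity $\zeta'$. There $e_0$ and $e_1$ are the two outer entries of \eqref{triangle}. The ratio of their values at $1$ is $-\zeta'^{\pm2}$. Since $\|\Lambda_\infty\|\le1$, inequality \eqref{eval} gives $\zeta-1\equiv-\zeta'^{\pm2}$. As $(\zeta-1)^2\equiv-3\zeta$, taking sixth powers yields $-27\equiv1$. This is false in characteristic $5$.
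\end{proof}

\begin{prop}\label{six}
If $n=6$ and $k(V)=2$, then $u(V)=0$.
\end{prop}
\begin{proof}
We may assume that the type is $(1,1,-1)$. Take $p=2$, so that $\varpi=-2$, $\kappa=1$ and $h=2$. Let $\psi\ne0$. By Proposition \ref{bound}, $S(\psi)=\{0,1\}$. Thus $\Lambda_0=-\Lambda_1$.

In the chart with $y^6=t$ we have $b=0$. By \eqref{reduction}, $4\tau_0\equiv1$ and $|\tau_j|\le|2|^{-j-2}$. Hence $r=|2|^{7/4}$ satisfies \eqref{adm}. Proposition \ref{local} gives $|c_j|\le|c_1|r^{j-1}$. The vanishing of the term of degree $-2$ in part (2) of that proposition reads
\[
c_1=\tau_0c_2+\sum_{j\ge1}\tau_jc_{j+2}.
\]
For $j\ge1$ we have $|\tau_jc_{j+2}|\le|2|^{(3j-1)/4}|c_1|<|c_1|$. Therefore $c_2=4\eta c_1$ with $\eta\equiv1$. Since $\deg Q\le1$, this means that $\Lambda_1(Q)=c_1Q(1+4\eta)$.

There is a single triangle, $(e_0,e_1,e_\infty)=(y,\zeta-y,-\zeta)$. We apply the last formula to it, and argue in the same way in the chart with $y^6=1-t$. We get
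\[
-\frac{\Lambda_1(e_0)}{\Lambda_1(e_\infty)}=\frac{1+4\eta}{\zeta},\qquad
-\frac{\Lambda_0(e_1)}{\Lambda_0(e_\infty)}=\frac{1+4\eta'}{\zeta'},
\]
where $\eta'\equiv1$ and $\zeta'$ is a primitive sixth root of unity. Since $\Lambda_0=-\Lambda_1$ and $e_0+e_1+e_\infty=0$, these two numbers have sum $1$.

If $\zeta'=\zeta$, their sum is $\equiv0$, which is absurd. If $\zeta'=\zeta^{-1}$, then $\zeta+\zeta^{-1}=1$ gives $\eta\zeta^{-1}+\eta'\zeta=0$. This is absurd too, as the left side is $\equiv1$.
\end{proof}

\subsection{The multiplicities}
We can now establish Theorem \ref{thmunits}.

\begin{proof}
There is nothing to prove if $k(V)=0$. In the other cases, Proposition \ref{bound} shows that $u(V)=0$ as soon as, for one of the allowed primes $p$,
\begin{equation}\label{test}
\bigl((k(V)-1)m+1\bigr)\kappa\le h .
\end{equation}
We always have $\kappa\le p$. Note that $p^a\ge9p$ if $p$ is odd and divides $a\ge1$.

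{\it The case $k(V)=1$.} If $n$ is odd, then $b\ne0$ and $h=(n-1)/2$. Take any $p$ dividing $n$. If $p\nmid a$, then $\kappa=1\le h$. If $p\mid a$, then $\kappa\le p\le h$.

If $n$ is even, then $b\notin\{0,1/2\}$. Passing to the dual replaces $b$ by $1-b$, so we may assume $b>1/2$ and $h=n/2$. For $n\ge4$, the prime $p=2$ gives $\kappa\le2\le h$.

Let $n=2$, so that $h=1$. If the denominator of $b$ has an odd prime factor $p$, then $\kappa=1$ by Proposition \ref{kappa}(1). If it is divisible by $8$, then $\kappa=1$ for $p=2$, by Proposition \ref{kappa}(2). By \eqref{product}, these conditions do not depend on the chart. There remains $b=3/4$. This is the type $(1,\zeta_4,\zeta_4)$, for which $u(V)=1$ by Proposition \ref{even}.

{\it The case $k(V)=2$.} Here $n$ is even and $h=n/2-1$. The dimensions $2$, $4$ and $6$ are settled by Propositions \ref{even} and \ref{six}. Let $n\ge8$.

Suppose that $n$ has an odd prime factor $p$. Then $m$ is even. If $p\nmid a$, then $\kappa=1$ and \eqref{test} reads $m(p^a-2)\ge4$, which holds because $n\ne6$. If $p\mid a$, then $(m+1)p\le9pm/2-1\le h$.

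Suppose that $n=2^a$. Then $p=2$ and $m=1$. For $n=8$ we have $\kappa=1$ and $h=3$. For $n\ge16$ we have $2\kappa\le4\le h$. So \eqref{test} holds.

{\it The case $k(V)=3$.} Here $n$ is odd and $h=(n-3)/2$. Choose $p$ so that $p^a$ is as large as possible. If $p\mid a$, then $(2m+1)p\le(9pm-3)/2\le h$. If $p\nmid a$, then \eqref{test} reads $m(p^a-4)\ge5$. This holds if $p^a\ge9$, and also for $n=21$, $35$ and $105$. There remain $n=3,5,7,15$.

The dimensions $3$ and $15$ are settled by Propositions \ref{odd} and \ref{fifteen}. For $n=5$ or $7$, the space of maps $\psi$ embeds in $\C^3$ through the three components of $\mathrm{div}\circ\psi$. By Proposition \ref{bound}, each non-zero vector in the image has more than $h=(n-3)/2$ non-zero coordinates. So $u(V)\le2$ for $n=5$, and $u(V)\le1$ for $n=7$. Proposition \ref{odd} gives equality.

The last column of the table counts the choices of $q$ and of the ordered type. The six rows contribute $12$, $12$, $18$, $48$, $40$ and $42$ to $\sum u(V)\dim V$, for a total of $172$. By \eqref{factor}, all these representations factor through $H_{840,840,840}$.
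\end{proof}

\section{The cuspidal group}

\subsection{The rank}
We deduce Theorem \ref{thmrank}.

\begin{proof}
We apply Proposition \ref{rankformula}. The Fermat curve $X_N$ has $3N$ cusps. In the groups considered, $\gamma_0$ and $\gamma_1$ have order $N$, and $\gamma_\infty^N=C^{\pm N(N-1)/2}$. So $X'_N$ has $3N^2$ cusps if $N$ is odd, and $5N^2/2$ cusps if $N$ is even. The curve $X_{N,N,N/2}$ has $3N^2/2$ cusps.

It remains to count the exceptional representations, by means of \eqref{factor}. Those of odd dimension contribute $\epsilon(N)$ in every case. Those of even dimension occur only for even $N$, and they contribute as follows.
\[
\begin{array}{c|c|c|c}
n&\text{type, up to order}&H_{N,N,N}&H_{N,N,N/2}\\ \hline
2&(1,1,-1)&4+8\delta_4&12\delta_4\\
2&(1,\zeta_4,\zeta_4)&12\delta_8&12\delta_8\\
4&(1,1,-1)&16\delta_4+32\delta_8&48\delta_8
\end{array}
\]
Summing each column gives the stated formulas.
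\end{proof}

\subsection{The torsion subgroup}
We turn to Theorem \ref{thmstructure}.

\begin{proof}
Let $G=H_{N,N,N}$. Let $T$ be the function \eqref{T} for a representation of $G$ of dimension $N$. It has $b=0$. It is a modular unit, and $C$ multiplies it by a primitive $N$-th root of unity.

By Theorem \ref{thmunits}, $C$ acts trivially on the lattice $U_G$. So $C$ multiplies any modular unit $f$ by an $N$-th root of unity. For a suitable $j$, the unit $fT^{-j}$ is then fixed by $C$, and is a unit on $X_N$. This proves the first assertion.

The covering $\pi:X'_N\to X_N$ is unramified. Hence $\pi^*$ identifies $\Z[\partial_{G^{\rm ab}}]^0$ with the subgroup of $\Z[\partial_G]^0$ fixed by $C$. The quotient by this subgroup is free of rank $3N^2-3N$. In particular $\mathrm{div}\,T=\pi^*D$ for a cuspidal divisor $D$ on $X_N$. By the first assertion,
\[
\cC_G\simeq\Z^{3N(N-1)}\times\bigl(\cC_{G^{\rm ab}}/\langle D\rangle\bigr).
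\]
The divisor $jD$ is principal if and only if $T^j$ is a function on $X_N$, that is, if and only if $N$ divides $j$. By Rohrlich's theorem, $\cC_{G^{\rm ab}}\simeq(\Z/N\Z)^{3N-7}$. The quotient of this group by an element of order $N$ is isomorphic to $(\Z/N\Z)^{3N-8}$.
\end{proof}

\subsection{About the Manin--Drinfeld principle for nilpotent coverings}\label{aboutMD}
For $G$ of class two, the group $\cC_G$ is finite if and only if $u(V)=k(V)$ for every irreducible $V$ of dimension $>1$. This can be read off from Theorem \ref{thmunits}.

\begin{cor}\label{corMNL}
The cuspidal group of $X_{M,N,L}$ is finite exactly in the following cases: $L=1$; $(M,N,L)=(3,3,3)$; $M$ and $N$ divide $8$ and $L$ divides $4$.
\end{cor}
\begin{proof}
In these cases the curve is dominated by a Fermat curve, by $X'_3$ or by $X(16)$. Conversely, suppose that the cuspidal group is finite and that $L>1$. By \eqref{factor}, there are representations with $n=L$, $\alpha_1=1$, and $\alpha_0$ any $(M/L)$-th root of unity. They must all appear in the table of Theorem \ref{thmunits}, with $u(V)=k(V)$. So $L\le4$, and $M/L$ divides $4$, $1$ or $2$ according as $L=2$, $3$ or $4$. The same argument applies to $N/L$.
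\end{proof}

\begin{cor}\label{cornil}
Let $G$ be a nilpotent quotient of $\Gb(2)$, of any class, whose order is finite and prime to $6$. Then $\cC_G$ is finite if and only if $X_G\to X_{G^{\rm ab}}$ is totally ramified at every cusp. In that case $G$ has class at most two.
\end{cor}
\begin{proof}
If the covering is totally ramified at the cusps, a multiple of any cuspidal divisor comes from $X_{G^{\rm ab}}$. So $\cC_G$ is finite.

Conversely, suppose that $\cC_G$ is finite. Let $(G_j)_{j\ge1}$ be the lower central series of $G$. The cuspidal group for $G/G_3$ is a quotient of $\cC_G$, so it is finite. Let $V$ be an irreducible representation of $G/G_3$ of dimension $>1$. Its dimension is prime to $6$, so by Theorem \ref{thmunits} the equality $u(V)=k(V)$ forces $k(V)=0$.

Thus $C$ fixes all the cusps of $X_{G/G_3}$. In particular, for each $i$, the element $C$ is congruent to a power of $\gamma_i$ modulo $G_3$. Hence $[C,A]$ and $[C,B]$ lie in $G_4$. These two commutators generate $G_3/G_4$, so $G_3=G_4$. As $G$ is nilpotent, $G_3=1$. Therefore $G_2=\langle C\rangle$ fixes every cusp of $X_G$.
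\end{proof}

\end{document}
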